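\documentclass[12pt]{article}

\usepackage{amssymb,latexsym,amsmath}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\def\proof{{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sbsn}{\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.}\ }

\title{On finite subgroups of near-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite multiplicative subgroups of near-fields of characteristic $p\ge 0$: the
nontrivial ones are exactly the Frobenius complements of order not divisible by $p$. A single
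countable near-field contains all these groups and all finite near-fields of characteristic~$p$.
For $p\in\{2,3,5,7\}$ we characterize the infinite subgroups as well.
\end{abstract}

\section{Introduction}

A (right) {\it near-field} is a set $\K$ with two operations $+$ and $\circ$ such that
$\K^+=(\K,+)$ and $\K^\times=(\K\setminus\{0\},\circ)$ are groups, $x\circ 0=0$, and
$(x+y)\circ z=x\circ z+y\circ z$ for all $x,y,z\in\K$. The group $\K^+$ is a linear space over a
prime field $k$ (see \cite{N40,Wa87}), and the characteristic $p\ge 0$ of $k$ is called the
{\it characteristic} of~$\K$. The right multiplications form a linear group that is regular on the
nonzero vectors. The affine groups $\K^+\rtimes\K^\times$ are precisely the split sharply
2-transitive groups.

The finite subgroups of skew fields are known. They are cyclic in positive characteristic
(Herstein~\cite{H53}), and in characteristic zero they were listed by Amitsur~\cite{A55}. In this
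paper we solve the same problem for near-fields. There is an evident necessary condition: a
nontrivial finite subgroup of $\K^\times$ is a Frobenius complement of order not divisible by~$p$.
The finite near-fields do not realize all such groups. Indeed, by the classification of
Zassenhaus~\cite{Z35} their multiplicative groups are metacyclic, except for seven near-fields of
order $p^2$ with $p\in\{5,7,11,23,29,59\}$. For example, the group $\SL(2,5)$ lies in no finite
near-field and in no skew field of characteristic~$13$.

It is convenient to embed a group together with a module. Let $V\ne 0$ be a linear space over $k$,
possibly of infinite dimension, and let $G\le\GL(V)$. The pair $(G,V)$ is called {\it semiregular}
if no nonidentity element of $G$ fixes a nonzero vector. An {\it embedding} of $(G,V)$ in a pair
$(G',V')$ consists of injective homomorphisms $G\to G'$ and $V\to V'$ compatible with the actions.
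By an embedding in a near-field $\K$ we mean an embedding in the pair $(\K^\times,\K^+)$.

\begin{theorem}\label{t1}
For every prime field $k$ there exists a countable near-field in which one can embed every
semiregular pair $(G,V)$ over $k$ with $|G|<\infty$ and $\dim V<\infty$.
\end{theorem}

Thus for $p>0$ all finite Frobenius groups whose kernel is an elementary abelian $p$-group lie in
one split sharply 2-transitive group. In particular, the necessary condition above is sufficient.

\begin{corollary}\label{c1}
A nontrivial finite group is isomorphic to a multiplicative subgroup of a near-field of
characteristic $p\ge 0$ iff it is a Frobenius complement of order not divisible by~$p$.
\end{corollary}

The Frobenius complements are explicitly known (see \cite{P68,W67}), so this is a complete
classification. Our second corollary concerns subnear-fields. It applies also to the seven
exceptional near-fields, none of which lies in a larger finite one.

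\begin{corollary}\label{c2}
For every prime $p$ there exists a countable near-field containing an isomorphic copy of every
finite near-field of characteristic~$p$.
\end{corollary}

Infinite near-fields that do not arise by Dickson's method were studied by Zassenhaus, and by
Grundh\"ofer and Hering. As we recall it, the latter work deals with dimension two over the kernel
and with extensions of exceptional near-fields, and it is the closest predecessor of
Corollary~\ref{c2}. We therefore claim no priority for the existence of a proper extension of an
individual exceptional near-field.

In small characteristics no finiteness condition is needed.

\begin{theorem}\label{t2}
Let $p\in\{2,3,5,7\}$. Then every semiregular pair of characteristic $p$ can be embedded in a
near-field. In particular, a group is isomorphic to a multiplicative subgroup of a near-field of
characteristic $p$ iff it acts on a nontrivial elementary abelian $p$-group so that each of its
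nonidentity elements is fixed-point-free.
\end{theorem}

Both theorems are deduced in Section~\ref{s4} from a general embedding theorem. To explain its
hypothesis, observe that two elements of $\K^\times$ with a common eigenvalue in $k$ are conjugate
in $\K^\times$, and so have the same set of eigenvalues. The following are two ways of making the
eigenvalues of a pair consistent with this.

\begin{definition}
A semiregular pair $(G,V)$ is called {\rm scalar} if every element of $G$ that has an eigenvector
in $V$ is a scalar transformation. It is called {\rm full} if $p>0$ and, for every divisor $r$
of $p-1$, each element of order $r$ in $G$ has all primitive $r$th roots of unity as eigenvalues.
\end{definition}

\begin{theorem}\label{t3}
Let ${\cal P}$ be a set of semiregular pairs over $k$ which are all scalar or all full. Then there
exists a near-field $\K$ in which every pair of ${\cal P}$ can be embedded. If ${\cal P}$ and all
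its members are countable, then $\K$ can be taken countable.
\end{theorem}

For instance, if $G$ is a torsion-free group, then the pair $(G,kG)$ is scalar. So $G$ is a
multiplicative subgroup of a near-field of any prescribed characteristic. For $p\in\{2,3\}$ all
semiregular pairs are scalar, and hence any set of near-fields of characteristic $p$ has a common
extension. We do not know whether Theorem~\ref{t2} holds for infinite groups when $p=0$ or
$p\ge 11$.

Theorem~\ref{t3} is proved by merging the orbits of a linear group one at a time. Merging orbits
by free extensions is the method of Rips, Segev and Tent~\cite{RST} and of Tent and
Ziegler~\cite{TZ}, who constructed non-split sharply 2-transitive groups; we follow \cite{TZ} in
working with partially defined actions. Our new generators have to be linear, so defining them on
some vectors defines them on all linear combinations. They also have to conjugate the stabilizers
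of the lines they join. These two points are handled by Lemmas~\ref{l31} and~\ref{l23}
respectively.

\section{Semiregular pairs}\label{s2}

\sbsn Throughout, linear maps act on the right, ``countable'' includes ``finite'', and $k^\times$
is identified with the group of scalar transformations. Let $(G,V)$ be a semiregular pair. For a
nonzero vector $v$ set
$$
G_{[v]}=\{g\in G:\ vg\in kv\},\qquad vg=\chi_v(g)v\quad (g\in G_{[v]}).
$$
By semiregularity the homomorphism $\chi_v:G_{[v]}\to k^\times$ is injective. In particular, for
$p>0$ the group $G_{[v]}$ is cyclic of order dividing $p-1$. We also note that
\begin{equation}\label{e1}
vg=\pm v\ \text{ for some }v\ne 0\quad\Longrightarrow\quad g=\pm 1.
\end{equation}
Indeed, $g^2$ fixes $v$, so $g^2=1$. Then $g$ fixes $x+xg$ for all $x\in V$, whence $g=1$ or
$g=-1$.

\begin{lemma}\label{l21}
Let $(G,V)$ be a semiregular pair. Suppose that $G$ is transitive on the one-dimensional subspaces
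of $V$ and $\chi_w$ is surjective for some $w\ne 0$. Then $(G,V)$ is isomorphic to
$(\K^\times,\K^+)$ for a near-field $\K$.
\end{lemma}
\proof For each nonzero $y\in V$ there is exactly one $g_y\in G$ with $wg_y=y$. Set
$x\circ y=xg_y$ and $x\circ 0=0$. This operation is right distributive. Since
$g_{y\circ z}=g_yg_z$, the map $y\mapsto g_y$ is an isomorphism from $(V\setminus\{0\},\circ)$
to~$G$.\bull

\sbsn From now on we fix one of the two types, scalar or full, and set
$$
Z=\begin{cases}
k^\times &\text{for the scalar type,}\\
\{\pm 1\} &\text{for the full type.}
\end{cases}
$$
A pair $(G,V)$ of the fixed type is called {\it admissible} if it is countable and $Z\le G$. The
union of an ascending sequence of admissible pairs is admissible. Any semiregular pair with
$k^\times\le G$ is scalar, because $vg=\lambda v$ implies that $\lambda^{-1}g$ fixes~$v$.

\begin{lemma}\label{l22}
If $(G,V)$ is a countable pair of the fixed type, then $(ZG,V)$ is admissible.
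\end{lemma}
\proof Suppose that $\lambda g$ fixes a nonzero vector, where $\lambda\in Z$ and $g\in G$. Then
$g$ is scalar, by definition for the scalar type and by (\ref{e1}) for the full type. So
$\lambda g=1$, and the pair $(ZG,V)$ is semiregular. This settles the scalar type. For the full
type we may assume that $-1\notin G$. Then $p$ is odd, and $G$ has no involution by~(\ref{e1}).
Thus an element of $ZG\setminus G$ of order dividing $p-1$ equals $-g$, where $g\in G$ has odd
order $r$ dividing $p-1$. Its order is $2r$, and its eigenvalues are the negatives of the primitive
$r$th roots of unity, that is, all primitive $2r$th roots of unity.\bull
\vspace{2mm}

Let $(G,V)$ be admissible. We call a subgroup $D$ {\it diagonal} if $Z\le D\le G_{[v]}$ for some
$v\ne 0$. For the scalar type $D=k^\times$, and by a {\it weight} of $D$ we mean the identity map
$D\to k^\times$. For the full type $D$ is cyclic of order dividing $p-1$, and a {\it weight} is any
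injective homomorphism $D\to k^\times$. In both cases $V$ is spanned by eigenvectors of $D$, and
the characters of $D$ occurring in $V$ are exactly its weights.

\begin{lemma}\label{l23}
Let $(G,V)$ be admissible, let $D$ be a diagonal subgroup and let $\chi$ be a weight of $D$. Then
the $G$-module $V\oplus V$ contains an eigenvector $u$ of $D$ of weight $\chi$ such that
$G_{[u]}=D$.
\end{lemma}
\proof For the scalar type any nonzero vector will do. For the full type take an eigenvector
$u_1\in V$ of $D$ of weight $\chi$, and set
$$
E=G_{[u_1]},\qquad \psi=\chi_{u_1},\qquad e=|E|,\qquad d=|D|.
$$
Then $E$ is cyclic and contains $D$. If $e$ is even, then $p$ is odd, and so $d$ is even because
$-1\in D$. Choose an integer $j$ such that, for each prime power $\ell^a>1$ exactly dividing~$e$,
$$
j\equiv 1+d\pmod{\ell^a}\ \text{ if }\ell\mid d,\qquad
j\equiv 2\pmod{\ell^a}\ \text{ if }\ell\nmid d.
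$$
In the second case $\ell$ is odd. Hence $\gcd(j,e)=1$ and $\gcd(j-1,e)=d$. By the first equality
$\psi^j$ is a weight of $E$, so $E$ has an eigenvector $u_2\in V$ of this weight. For
$u=(u_1,u_2)$ we have
$$
G_{[u]}=\{g\in E:\ \psi(g)=\psi(g)^j\}.
$$
By the second equality this is the subgroup of order $d$ in $E$, which is $D$. Its character on
$ku$ is $\psi|_D=\chi$.\bull

\sbsn We use two standard facts on a finite group $G$. First, if $G\ne 1$, then $G$ is a Frobenius
complement iff it has a nonzero complex representation in which no nonidentity element has
eigenvalue~$1$ (see \cite{P68,W67}). Second, if a prime $p$ does not divide $|G|$, then every
Brauer character of $G$ in characteristic $p$ is an ordinary character
\cite[Theorem~15.13]{I76}.

\begin{lemma}\label{l24}
Let $G\ne 1$ be a finite group.
\begin{enumerate}
\item[{\rm (1)}] If there is a semiregular pair $(G,V)$ over $k$, then $G$ is a Frobenius
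complement and $p\nmid |G|$.
\item[{\rm (2)}] If $G$ is a Frobenius complement and $p\nmid |G|$, then there is a semiregular
pair $(G,V_0)$ over $k$ with $\dim V_0<\infty$, which is full if $p>0$.
\end{enumerate}
\end{lemma}
\proof In (1) we may assume that $V$ is spanned by one orbit, and so has finite dimension. If
$p=0$, we extend scalars to the complex field. If $p>0$, an element of order $p$ would fix a
nonzero vector, so $p\nmid|G|$. Then the Brauer character of $V$ is the character of a complex
representation, in which no nonidentity element has eigenvalue~$1$.

To prove (2),let $L$ be the $\Z$-span of a nonzero orbit in such a complex representation. It is a free abelian
group of finite rank. If $g\in G$ has order $r$, then all eigenvalues of $g$ on $L$ are primitive
$r$th roots of unity. So the characteristic polynomial of $g$ on $L$ is a positive power of the
cyclotomic polynomial $\Phi_r$, and the same is true on $V_0=L\otimes k$. Since $p\nmid r$, the
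roots of $\Phi_r$ over $k$ are exactly the primitive $r$th roots of unity. Thus $V_0$ is as
required.\bull

\section{Adjoining a linear map}\label{s3}

\sbsn Let $(G_-,V_-)$ and $(G_+,V_+)$ be admissible pairs. Denote by $W_\pm$ the direct sum of
countably infinitely many copies of $V_\pm$, and identify $V_\pm$ with the first summand. We treat
two situations simultaneously:
\begin{enumerate}
\item[(I)] the two pairs coincide, and $W_-=W_+$;
\item[(II)] the spaces $W_-$ and $W_+$ are regarded as having no common nonzero vector.
\end{enumerate}
Fix diagonal subgroups $D_\pm\le G_\pm$ and an isomorphism $\varphi:D_-\to D_+$ which is the
identity on $Z$. It identifies the weights of $D_-$ with those of $D_+$. Below, $\eps$ and $\eps_i$
take the values $\pm1$, and as subscripts they stand for the corresponding signs.

By a {\it partial map} we mean a linear bijection $f$ from a $D_-$-invariant subspace $\dom f$ of
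$W_-$ onto a subspace $\im f$ of $W_+$ such that
\begin{equation}\label{e2}
(xd)f=(xf)d^\varphi,\qquad x\in\dom f,\ d\in D_-.
\end{equation}
A {\it cycle} of $f$ is a sequence of triples $(x_i,\eps_i,g_i)$, indexed by $\Z/n\Z$ with
$n\ge 1$, in which $x_i$ is a nonzero vector of $\dom f^{\eps_i}$, $g_i\in G_{\eps_i}$, and for
all~$i$
\begin{gather}
x_if^{\eps_i}g_i=x_{i+1},\label{e3}\\
\eps_{i+1}=-\eps_i\quad\Longrightarrow\quad g_i\notin D_{\eps_i}.\label{e4}
\end{gather}
A cycle can be reversed: the triples $(x_if^{\eps_i},-\eps_i,g_{i-1}^{-1})$, taken in the opposite
order, form a cycle again. We call $f$ {\it acyclic} if it has no cycle.

\begin{lemma}\label{l31}
Every acyclic partial map with finite-dimensional domain extends to an acyclic partial map with
domain $W_-$ and image $W_+$.
\end{lemma}
\proof Each space $W_\pm$ is countable and is spanned by eigenvectors of $D_\pm$. Moreover, the
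union of an ascending sequence of acyclic maps is acyclic, and the definitions are symmetric in
$f$ and $f^{-1}$. So by the back-and-forth argument it suffices to prove the following. If $f$ is
acyclic with finite-dimensional domain and $x\in W_-\setminus\dom f$ is an eigenvector of $D_-$,
then $f$ has an acyclic extension to $\dom f\oplus kx$.

Let $U$ be a sum of finitely many summands $V_+$ of $W_+$ that contains $\im f$ and, in
situation~(I), also contains $\dom f\oplus kx$. The subspace $U$ is $G_+$-invariant. Apply
Lemma~\ref{l23} to two further summands of $W_+$. We obtain an eigenvector $u\notin U$ of $D_+$, of
the same weight as $x$, such that for $g\in G_+$
\begin{equation}\label{e5}
ug\in ku+U\quad\Longrightarrow\quad g\in D_+.
\end{equation}
Extend $f$ linearly to a map $f_1$ by setting $xf_1=u$. Then $f_1$ is injective and satisfies
(\ref{e2}).

Suppose that $(x_i,\eps_i,g_i)$ is a cycle of $f_1$. It is not a cycle of $f$. So, after reversing
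it if necessary, we find an index $i$ with $\eps_i=1$ and $x_i\notin\dom f$. Then
$x_if_1\in\lambda u+U$ for some $\lambda\in k^\times$, and (\ref{e3}) gives
$$
x_{i+1}\in\lambda ug_i+U.
$$
In particular, $x_{i+1}\in W_+\setminus U$. In both situations (I) and (II) such a vector lies
outside $\dom f_1$. Hence $\eps_{i+1}=-1$ and $x_{i+1}\in\im f_1\subset ku+U$. Now (\ref{e5})
yields $g_i\in D_+$, contrary to~(\ref{e4}).\bull

\begin{lemma}\label{l32}
Let $f$ be an acyclic partial map with domain $W_-$ and image $W_+$. Define a subgroup of
$\GL(W_-)$ by
$$
H=\begin{cases}
\langle G_-,f\rangle &\text{in situation {\rm (I)},}\\
\langle G_-,fG_+f^{-1}\rangle &\text{in situation {\rm (II)}.}
\end{cases}
$$
Then the pair $(H,W_-)$ is admissible.
\end{lemma}
\proof Set $A=G_-$ and $B=fG_+f^{-1}$. The pairs $(A,W_-)$ and $(B,W_-)$ are admissible, and
(\ref{e2}) shows that
\begin{equation}\label{e6}
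fD_+f^{-1}=D_-.
\end{equation}
Let $h\in H$ be an element that is not conjugate in $H$ to an element of $A\cup B$. We claim that
$h$ has a conjugate of the form
\begin{equation}\label{e7}
f^{\eps_1}g_1f^{\eps_2}g_2\cdots f^{\eps_n}g_n,\qquad n\ge 1,\quad g_i\in G_{\eps_i},
\end{equation}
in which (\ref{e4}) holds for all $i$ modulo $n$.

In situation (I), choose a conjugate of the form (\ref{e7}) with $n$ as small as possible. Suppose
that (\ref{e4}) fails. Then $n\ge 2$, and after a cyclic shift the product contains a factor
$f^\eps gf^{-\eps}$ with $g\in D_\eps$. By (\ref{e6}) this factor belongs to $A$. So $n$ can be
lowered by two, which contradicts the choice of $n$ if $n>2$ and the choice of $h$ if $n=2$.

In situation (II), choose a conjugate $b_1a_1\cdots b_ma_m$ of $h$, where $a_i\in A$ and
$b_i\in B$, with $m\ge 1$ as small as possible. No factor lies in $D_-$, because $D_-\le A\cap B$
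and such a factor could be absorbed by its neighbours. Writing each $b_i$ as $fgf^{-1}$ with
$g\in G_+\setminus D_+$, we get the required form. The claim is proved.

Every positive power of the product (\ref{e7}) is a product of the same kind. If it fixed a nonzero
vector $x_1$, then (\ref{e3}) would define a cycle of $f$. Therefore $h$ has infinite order and
fixes no nonzero vector. It follows that the pair $(H,W_-)$ is semiregular, and that each element
of finite order in $H$ is conjugate to an element of $A\cup B$. For the full type the latter
property shows that the pair is full. For the scalar type the pair is scalar because
$k^\times\le H$. Finally, it is countable and $Z\le H$.\bull

\sbsn The next two lemmas apply this construction in situations (II) and (I) respectively.

\begin{lemma}\label{l33}
Any two admissible pairs can be embedded in a common admissible pair.
\end{lemma}
\proof Take situation (II) with $D_-=D_+=Z$. The partial map with zero domain is acyclic, so
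Lemmas~\ref{l31} and~\ref{l32} give a map $f$ and an admissible pair $(H,W_-)$. This pair contains
$(G_-,V_-)$, and the maps $g\mapsto fgf^{-1}$ and $x\mapsto xf^{-1}$ embed $(G_+,V_+)$ in it.\bull

\begin{lemma}\label{l34}
Let $(G,V)$ be an admissible pair, let $v,w\in V$ be nonzero, and suppose that $\chi_w$ is
surjective. Then $(G,V)$ can be embedded in an admissible pair in which $v$ and $w$ belong to the
same orbit.
\end{lemma}
\proof If some element of $G$ takes $kv$ to $kw$, then $v$ and $w$ are already in one orbit.
Suppose that there is no such element. Take situation (I) with
$$
D_-=G_{[v]},\qquad d^\varphi=\chi_w^{-1}(\chi_v(d)),\qquad D_+=D_-^{\,\varphi}\le G_{[w]}.
$$
The linear map $f_0:kv\to kw$ taking $v$ to $w$ satisfies (\ref{e2}).

Assume that $f_0$ has a cycle. Reversing it if necessary, we find $i$ with $\eps_i=-1$. Then
$x_{i+1}\in(kv)g_i$. Since $x_{i+1}$ belongs to $kv\cup kw$ and $(kv)g_i\ne kw$, we conclude that
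$x_{i+1}\in kv$. This means that $\eps_{i+1}=1$ and $g_i\in G_{[v]}=D_-$, contrary to (\ref{e4}).

Thus $f_0$ is acyclic. By Lemmas~\ref{l31} and~\ref{l32} there is an admissible pair $(H,W_-)$
containing $(G,V)$ such that $H$ contains an extension of $f_0$.\bull

\section{Proofs of the main results}\label{s4}

{\bf Proof of Theorem~\ref{t3}.} Suppose first that ${\cal P}$ and its members are countable. Add
to ${\cal P}$ a countable pair of the same type that has a vector $w$ with $\chi_w$ surjective. For
the scalar type, and also for $p=2$, we take $(k^\times,k)$. For the full type with $p>2$ we take
the group $k^\times$ acting on $k\oplus V_0$, where $V_0$ is given by Lemma~\ref{l24}(2).

By Lemma~\ref{l22} all these pairs may be assumed admissible. Applying Lemma~\ref{l33} repeatedly
and passing to the union, we embed them in one admissible pair $(G_1,V_1)$. The map $\chi_w$
remains surjective in every semiregular extension.

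Suppose that an admissible pair $(G_n,V_n)$ has been constructed. Enumerate the nonzero vectors of
$V_n$ and apply Lemma~\ref{l34} to each of them in turn. The union of the resulting pairs is an
admissible pair $(G_{n+1},V_{n+1})$ in which all nonzero vectors of $V_n$ belong to the orbit
of~$w$. The union of the pairs $(G_n,V_n)$ satisfies the hypothesis of Lemma~\ref{l21}, and this
gives the required countable near-field.

Now let ${\cal P}$ be arbitrary. Any finitely many group elements and vectors of a pair of the
fixed type lie in a countable subpair of that type. Indeed, take the subgroup $G'$ generated by the
given elements and a countable nonzero $G'$-submodule containing the given vectors; for the full
type, include in it an eigenvector for each element of $G'$ and each required eigenvalue. Consider
the first-order theory consisting of the axioms for near-fields of characteristic $p$ and the
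diagrams of all pairs of ${\cal P}$. In these diagrams the group elements and the vectors are named
by separate constants, the group elements are declared nonzero, and both the group multiplication
and the action are expressed by~$\circ$. By the countable case every finite part of this theory has
a model. The compactness theorem completes the proof.\bull
\vspace{2mm}

{\bf Proof of Theorem~\ref{t1}.} Up to isomorphism there are countably many pairs $(G,V)$ in
question. If $p=0$, then each of them is scalar by (\ref{e1}), since a rational eigenvalue of an
element of finite order equals $\pm1$. Let $p>0$. If $G=1$, the pair is full. Otherwise
Lemma~\ref{l24} provides a full pair $(G,V_0)$, and $(G,V)$ is contained in the full pair
$(G,V\oplus V_0)$. In all cases Theorem~\ref{t3} applies.\bull
\vspace{2mm}

{\bf Proof of Corollaries~\ref{c1} and~\ref{c2}.} If $G\le\K^\times$, then the pair $(G,\K^+)$ is
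semiregular. So Corollary~\ref{c1} follows from Lemma~\ref{l24} and Theorem~\ref{t1}.

Let $\K$ be the near-field of Theorem~\ref{t1} and let $\F$ be a finite near-field of the same
characteristic. There are injective homomorphisms $\alpha:\F^\times\to\K^\times$ and
$\beta:\F^+\to\K^+$ such that $\beta(x\circ y)=\beta(x)\circ\alpha(y)$ for $y\ne 0$. Set
$e=\beta(1)$ and $\gamma(x)=\beta(x)\circ e^{-1}$. The map $\gamma$ is injective, and it is
additive by the right distributive law. For $y\ne 0$ we have $\beta(y)=e\circ\alpha(y)$, and hence
$$
\gamma(y)=e\circ\alpha(y)\circ e^{-1}.
$$
So $\gamma$ is also multiplicative, and $\gamma(\F)$ is a subnear-field of $\K$ isomorphic
to~$\F$.\bull
\vspace{2mm}

{\bf Proof of Theorem~\ref{t2}.} By Theorem~\ref{t3} it suffices to show that a semiregular pair
$(G,V)$ which is not full is scalar. Let $z\in G$ be an element of order $r$ dividing $p-1$ that
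does not have all primitive $r$th roots of unity as eigenvalues. It is diagonalizable over $k$, and
by semiregularity all its eigenvalues are primitive $r$th roots of unity. For $p\le 7$ there are at
most two such roots. Hence there are exactly two, and $z$ is a scalar. Thus either $p=5$ and $r=4$,
or $p=7$ and $r\in\{3,6\}$. In each case $k^\times=\langle -1,z\rangle$.

Now let $g\in G$ have an eigenvector $v$. Then $vgz^i=\pm v$ for some integer $i$, and so
$gz^i=\pm 1$ by~(\ref{e1}). Therefore $g$ is a scalar, as required.\bull

\end{document}
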